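\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Supersymmetric Endings of Multiple Membranes}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
Berman and Thompson found that a quartic boundary potential in the ABJM model leads to Basu-Harvey type equations preserving two supercharges. We extend the potential to $\cN=(p,q)$ with up to six supercharges and classify the solutions, for gauge groups of any rank and with no ansatz for the matrices.

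Non-constant solutions exist for every $(p,q)$ with $1\le p+q\le6$ except $(5,0)$, $(4,1)$, $(5,1)$ and their mirror images. The half-BPS solutions fall into exactly three classes: the familiar two-scalar funnels, sums of rank two fuzzy three-spheres, and a new family of fuzzy $\mathbb{CP}^3$ funnels with $\cN=(6,0)$ supersymmetry.

We also list all scale invariant solutions with at least four supercharges. Among them are continuous families of irreducible solutions of the $\cN=(1,1)$ boundary equation at every rank $4n+2$.
\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Coincident M2-branes are described at low energies by Chern-Simons matter theories. The first example, due to Bagger and Lambert \cite{BL} and Gustavsson \cite{Gus}, accounts for two membranes. The ABJM model \cite{ABJM} and its extension to $U(N)\times U(M)$ \cite{ABJ} allow any number, with manifest $\cN=6$ supersymmetry and $SU(4)$ R-symmetry.

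Membranes can end on a fivebrane \cite{Str,Tow}. Near the end their scalars grow and form a fuzzy funnel, governed by a cubic analogue of the Nahm equation \cite{BH}. For D3-branes the corresponding singularities are the Nahm poles, whose classification underlies the theory of half-BPS boundaries in four dimensions \cite{GW}. One would like the same information for membranes.

Berman and Thompson \cite{BT} approached the problem by adding a boundary action to the ABJM model in $\cN=2$ superspace. With some assumptions about the non-abelian gauge sector, they obtained quartic boundary potentials for $\cN=(2,0)$ and $\cN=(1,1)$ supersymmetry. The resulting boundary conditions are the D-term and F-term equations of \cite{HL}. They asked for an extension beyond two supercharges, for a classification according to the supersymmetry preserved, and for solutions of the $(1,1)$ equation.

Much is now known about the equations. Half-BPS boundary conditions were derived from the supercurrent in \cite{BPST}, and the gauge sector was developed in \cite{CS,OS,Faizal}. The BPS conditions for general $(p,q)$ were written down by Fujimori, Iwasaki, Kobayashi and Sasaki \cite{FIKS}, who classified the equations rather than their solutions.

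Work on solutions has concentrated on the sector in which two of the four complex scalars vanish. Its scale invariant solutions were found in \cite{Ter,GRVV} and recognised as fuzzy two-spheres in \cite{NPR}. They are the basis of the integrable domain walls of \cite{KVZ}. More general profiles and a Lax pair are given in \cite{NT,ST}. The original fuzzy three-sphere is known to fit into the theory at rank two \cite{NPR}. To our knowledge, it has not been determined which $(p,q)$ admit solutions, or what those solutions are once all four scalars may be excited.

This paper answers the first question completely. It answers the second for scale invariant solutions with at least four supercharges. For arbitrary profiles with at least five supercharges it either gives the solution explicitly or reduces the problem to an unconstrained flow. The analysis is classical, and it is exact in $N$ and $M$.

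In section 2 we set up notation and review the two-scalar sector. In section 3 we give the boundary potential for general $(p,q)$ and put the boundary equations in a form suited to representation theory.

In section 4 we find all scale invariant solutions with at least four supercharges (Result 1). In section 5 we drop scale invariance and show that $(4,1)$ is always enhanced to $(4,2)$, and $(5,0)$ to $(6,0)$. We also show that every $(6,0)$ solution is built from fuzzy $\mathbb{CP}^3$ funnels (Result 2). In section 6 we treat $(4,2)$, $(3,3)$ and $(3,2)$ (Result 3) and obtain the list of all $(p,q)$ that occur (Result 4). Conventions and one component calculation are in the appendices.

\section{The Two-Scalar Sector}

The scalars $Y^A$, $A=1,\dots,4$, are maps from $\cV=\mathbb C^M$ to $\cU=\mathbb C^N$. Following the superalgebra point of view of \cite{GWJ}, we regard them as odd operators on $\cU\oplus\cV$, so that $Y^AY^B=0$. The bilinears and the three-bracket are
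\be\label{LB}
L^A{}_B=\{Y^A,Y^\dag_B\}\,,\qquad
B^{AB}_C=[L^A{}_C,Y^B]=Y^AY^\dag_CY^B-Y^BY^\dag_CY^A\,.
\ee
For a numerical matrix $m$ we write $L(m)=m^B{}_AL^A{}_B$, and similarly for other arrays of operators. We put $L_0=L(1)$. The trace over $\cU\oplus\cV$ is $\Tr$, the supertrace is $\Str=\Tr_\cU-\Tr_\cV$, and $\langle Y,\tilde Y\rangle=\Tr Y_A^\dag\tilde Y^A$.

A configuration is \emph{irreducible} if no proper non-zero subspace $\cU_0\oplus\cV_0$ is preserved by all the $Y^A$ and $Y_A^\dag$. Every configuration is an orthogonal direct sum of irreducible blocks. The blocks on which $Y$ vanishes are empty rows and columns, and we leave them implicit. On any other block $L_0$ is invertible. By Schur's lemma, an even operator commuting with all $Y^A$ and $Y^\dag_A$ is a multiple of the identity if $Y$ is irreducible.

We first take $Y=(Z^1,Z^2,0,0)$. With a prime for the derivative with respect to $s=2\pi x^3/k$, where $k$ is the level, the Basu-Harvey equation is
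\be\label{BH}
Z^{a\prime}=Z^aZ_b^\dag Z^b-Z^bZ_b^\dag Z^a\,,\qquad a,b=1,2\,.
\ee
Its scale invariant solutions are known \cite{Ter,GRVV,NPR}. We derive them here because we shall need the answer in a particular form.

For $Z=R/\sqrt{2s}$, with the bilinears now built from $R$, equation \eqref{BH} becomes
\be\label{grvv}
[L^a{}_c,R^b]=\delta^a_cR^b-\delta^b_cR^a\,.
\ee
Equivalently $[S_\alpha,R]=-\sigma_\alpha R$, where $S_\alpha=L(\sigma_\alpha)$ and $\sigma_\alpha$ are the Pauli matrices. It follows that $[L(m),L(\tilde m)]=L([m,\tilde m])$, so the $S_\alpha/2$ generate $su(2)$ and $R$ is a doublet.

The trace of \eqref{grvv} is $[L_0,R]=R$. The projector onto $\cU$ has the same commutator with $R$. On a non-zero irreducible block, Schur's lemma therefore gives a number $n>0$ with
\be
R_a^\dag R^a=n\ \text{ on }\cV\,,\qquad R^aR_a^\dag=n+1\ \text{ on }\cU\,.
\ee
Hence $L^a{}_bL^b{}_a=n(n+1)$ on both spaces. The Casimir $S_\alpha S_\alpha=2L^a{}_bL^b{}_a-L_0^2$ is then $n(n+2)$ on $\cV$ and $(n-1)(n+1)$ on $\cU$. So $n$ is an integer, $\cV$ contains only spin $n/2$, and $\cU$ contains only spin $(n-1)/2$.

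Let $P_n$ be the space of $n$-quantum states of two oscillators, with annihilation operators ${\sf a}^a$. By the Wigner-Eckart theorem $R^a={\sf a}^a\otimes z$, and the two normalisations make $z$ unitary. The irreducible solutions are thus
\be
{\sf S}_n:\qquad R^a={\sf a}^a:P_n\to P_{n-1}\,,\qquad n\ge1\,.
\ee

In summary, decompose $\cV=\bigoplus_nP_n\otimes\cV_n$ and $\cU=\bigoplus_nP_n\otimes\cU_n$ under the $S_\alpha$. The general solution of \eqref{grvv} is
\be\label{general}
R^a=\bigoplus_{n\ge1}{\sf a}^a\otimes z_n\,,\qquad
z_n:\cV_n\to\cU_{n-1}\ \text{ is }
\begin{cases}\text{unitary,}&n\ge2\,,\\ \text{an isometry,}&n=1\,.\end{cases}
\ee
Conversely, any such $z_n$ give a solution whose $S_\alpha$ are the given generators. The exception at $n=1$ arises because $\cU_0$ also contains the empty rows.

\section{$\cN=(p,q)$ Boundary Equations - General Theory}

\subsection{ABJM review}

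The supersymmetry variation of the fermions is \cite{BL6,BPST}
\be
\delta\psi_A=\gamma^\mu\omega_{AB}D_\mu Y^B+\frac{2\pi}{k}\left(\omega_{AB}B^{CB}_C-\omega_{CD}B^{CD}_A\right),
\qquad \omega_{AB}=\epsilon_I\Gamma^I_{AB}\,.
\ee
The six matrices $\Gamma^I$ are listed in appendix 1. Throughout we consider static backgrounds in which the fermions and gauge fields vanish and the scalars depend only on $s$.

For a unit vector $n\in\mathbb R^6$ the matrix $\Gamma_n=n_I\Gamma^I$ is unitary. We may therefore define a cubic expression $G_n(Y)$ by
\be\label{Gdef}
(\Gamma_n)_{AB}\,G_n^B=(\Gamma_n)_{CD}B^{CD}_A-(\Gamma_n)_{AB}B^{CB}_C\,.
\ee
The supersymmetry $\epsilon_I=n_I\epsilon$ with $\gamma^3\epsilon=\pm\epsilon$ is preserved precisely when
\be\label{BPS}
\pm Y'=G_n(Y)\,.
\ee
Since $\delta\psi$ is linear in $n$, the preserved directions form two subspaces $E_\pm\subset\mathbb R^6$. We call $(p,q)=(\dim E_+,\dim E_-)$ the \emph{type} of the configuration. A \emph{funnel} is a non-constant configuration on an interval with $p+q\ge1$. A \emph{pole} is a funnel of the form $Y=R/\sqrt{2s}$.

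Transposing all four matrices reverses the sign of the three-bracket. It exchanges $p$ with $q$ and $N$ with $M$, and we call the result the mirror image.

For an orthonormal basis $e_I$ of $\mathbb R^6$ and $I\ne J$ put
\be
\Sigma_{IJ}=-i\,\Gamma^{I\dag}\Gamma^J\,,\qquad L_{IJ}=L(\Sigma_{IJ})\,.
\ee
The indices $I,J,\dots$ are not summed from here on unless indicated. In appendix 2 we check the two identities
\be\label{pair}
G_I+G_J=2\,\Sigma_{IJ}[L_{IJ},Y]\,,\qquad \|G_n\|^2=V\ \text{ for all unit }n\,,
\ee
where $V$ is the sextic potential of the model.

For a funnel, $E_+$ and $E_-$ are orthogonal. To see this, note that $\re\langle\Gamma_nY',\Gamma_nG_n\rangle$ is a quadratic form in $n$, by \eqref{Gdef}. On the unit sphere it lies between $\pm\|Y'\|\sqrt V$, and it attains these values on $E_\pm$. The two spaces therefore belong to different eigenvalues. In particular $p+q\le6$.

\subsection{The boundary potential}

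For distinct $I,J,K$ define
\be
W_I=\tfrac12\Str\left(L_{IJ}^2+L_{IK}^2-L_{JK}^2\right).
\ee
Cyclicity of the trace gives $\delta\Str L_{IJ}^2=4\re\langle\delta Y,\Sigma_{IJ}[L_{IJ},Y]\rangle$. With \eqref{pair} this yields
\be\label{grad}
\delta W_I=2\re\langle\delta Y,G_I\rangle\,,\qquad W_I+W_J=\Str L_{IJ}^2\,.
\ee
So $W_I$ is independent of the choice of $J$ and $K$. It is the real superpotential for the $I$th supercharge, of the kind used in \cite{GWJ}, and \eqref{BPS} is its gradient flow. Since $V=\|G_I\|^2$, a funnel solves the scalar field equations. It also obeys Gauss' law, because the gradient of a gauge invariant function is orthogonal to the gauge orbits.

Choose $r=p+q$ of the basis vectors, with signs $\eta_I=+1$ for $p$ of them and $\eta_I=-1$ for the rest. On the half-line $s\ge0$ we add to the energy the boundary potential
\be\label{Wpq}
\cW_{(p,q)}=\frac1r\sum_I\eta_IW_I\,,
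\ee
evaluated at $s=0$. Its natural boundary condition is $Y'=\bar G$, with $\bar G=\frac1r\sum_I\eta_IG_I$. Averaging $\|Y'-\eta_IG_I\|^2$ over $I$ gives the Bogomolny identity
\be\label{bog}
\|Y'\|^2+V=\cW_{(p,q)}'+\|Y'-\bar G\|^2+\frac1{r^2}\sum_{I<J}\|\eta_IG_I-\eta_JG_J\|^2\,.
\ee
The boundary potential cancels the contribution of the total derivative at $s=0$. The squares vanish exactly when all $r$ supercharges are preserved.

For $r=2$ we recover the two potentials of \cite{BT}, up to normalisation and orientation:
\be
\cW_{(2,0)}=\tfrac12\Str L_{56}^2\,,\qquad \cW_{(1,1)}=-4\re\Tr\big(Y_1^\dag B^{34}_2\big)\,.
\ee
The last term of \eqref{bog} supplies the algebraic constraint of \cite{HL} that was absent from the $(2,0)$ boundary condition of \cite{BT}. At the other extreme, \eqref{sumG} gives the $SU(4)$ invariant potential
\be
\cW_{(6,0)}=\tfrac16\Tr\big[(Y_A^\dag Y^A)^2-(Y^AY_A^\dag)^2\big]\,.
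\ee

\subsection{Algebraic form of the equations}

By \eqref{pair}, any two preserved basis directions satisfy
\be\label{master}
[L_{IJ},Y]=\tfrac12(\eta_I+\eta_J)\,\Sigma_{IJ}Y'\,.
\ee
For $r\ge3$ these equations are equivalent to \eqref{BPS}, since the $G_I$ are determined by their sums in pairs.

The flow respects direct sums. By uniqueness for ordinary differential equations, a decomposition into blocks at one value of $s$ holds for all $s$. The spaces $E_\pm$ of a direct sum are the intersections of those of its blocks. Constant blocks of a funnel have $V=0$, so they are vacua and preserve everything. It is therefore enough to classify irreducible funnels.

Let $e_I,e_K\in E_+$ and $\Sigma=\Sigma_{IK}$. Equation \eqref{master} and its adjoint give, for any matrix $m$,
\be\label{comm}
[L_{IK},L(m)]=\{(m\Sigma Y')^B,Y_B^\dag\}-\{(\Sigma mY)^B,Y_B^{\prime\dag}\}\,.
\ee
Introduce $\Delta^A{}_B=\{Y^{\prime A},Y_B^\dag\}-\{Y^A,Y_B^{\prime\dag}\}$. Then
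\be\label{nahm}
[L_{IK},L(m)]=\begin{cases}L(m\Sigma)'&\text{if }m\Sigma=-\Sigma m\,,\\ \Delta(m\Sigma)&\text{if }m\Sigma=\Sigma m\,.\end{cases}
\ee
The first line generalises the Nahm equations obeyed by the bilinears in the two-scalar sector \cite{GWJ,NT}.

We call $L_{IJ}$ \emph{mixed} if $e_I\in E_+$ and $e_J\in E_-$. Mixed bilinears have three useful properties.
\begin{enumerate}
\item[(i)] They commute with $Y$ and $Y^\dag$, by \eqref{master}. On an irreducible block they are multiples of the identity.
\item[(ii)] If $p\ge2$ they are independent of $s$. Indeed \eqref{nahm} with $m=\Sigma_{KJ}$ gives $L_{IJ}'=\pm i[L_{IK},L_{KJ}]$, which vanishes by (i).
\item[(iii)] For a pole with $p\ge2$ they vanish, being both constant and proportional to $1/s$.
\end{enumerate}

\section{Poles with Four Supercharges}

A pole with $p+q\ge4$, or its mirror image, preserves at least $(4,0)$, $(3,1)$ or $(2,2)$ supersymmetry. We take these cases in turn. The equations for the residue follow from those above by the replacements $Y\to R$ and $Y'\to-R$.

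By an R-symmetry rotation the four supercharges span $e_1,\dots,e_4$. The corresponding $\Sigma_{IJ}$ span the matrices $\diag(\sigma_\alpha,0)$ and $\diag(0,\sigma_\alpha)$, whose bilinears we call $S_\alpha$ and $\tilde S_\alpha$. We split the residue into two doublets, $R=(Z^a,X^i)$, with $a=1,2$ and $i=3,4$.

\subsection{$\cN=(4,0)$ supersymmetry}

Here \eqref{master} reads
\be\label{40}
[S_\alpha,Z]=-\sigma_\alpha Z\,,\qquad [\tilde S_\alpha,X]=-\sigma_\alpha X\,,\qquad [S_\alpha,X]=[\tilde S_\alpha,Z]=0\,.
\ee
Each doublet solves \eqref{grvv}, and the two $su(2)$ algebras commute. Decompose
\be
\cV=\bigoplus_{j,l}P_j\otimes\tilde P_l\otimes\cV_{jl}\,,\qquad
\cU=\bigoplus_{j,l}P_j\otimes\tilde P_l\otimes\cU_{jl}\,,
\ee
where tildes refer to a second pair of oscillators. By \eqref{general}, the general solution of \eqref{40} is
\be
Z^a=\bigoplus{\sf a}^a\otimes1\otimes z_{jl}\,,\qquad X^i=\bigoplus1\otimes\tilde{\sf a}^i\otimes x_{jl}\,.
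\ee
The map $z_{jl}:\cV_{jl}\to\cU_{j-1,l}$ is unitary for $j\ge2$ and an isometry for $j=1$. The map $x_{jl}:\cV_{jl}\to\cU_{j,l-1}$ is unitary for $l\ge2$ and an isometry for $l=1$. For each value of $n=j+l$ these maps form a chain
\be
\cV_{n0}\xrightarrow{z}\cU_{n-1,0}\xleftarrow{x}\cV_{n-1,1}\xrightarrow{z}\cdots\xleftarrow{x}\cV_{1,n-1}\xrightarrow{z}\cU_{0,n-1}\xleftarrow{x}\cV_{0n}\,.
\ee

Suppose $n\ge2$. Only the second arrow from each end can fail to be unitary. At the left end, take the orthogonal complement of its image in $\cU_{n-1,0}$ together with the preimage of that complement in $\cV_{n0}$. This splits off as copies of ${\sf S}_n$ with $X=0$. The right end similarly gives copies of ${\sf S}_n$ with $Z=0$.

What remains is a chain of unitaries, and a choice of bases turns them all into the identity. The result is a number of copies of
\be\label{Cn}
{\sf C}_n:\qquad R^A={\sf a}^A:{\rm Sym}^n\mathbb C^4\to{\rm Sym}^{n-1}\mathbb C^4\,,
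\ee
where ${\sf a}^A$ are the annihilation operators of all four oscillators. This block has size $\binom{n+2}{3}\times\binom{n+3}{3}$. Its bilinears are the standard coordinates on fuzzy $\mathbb{CP}^3$ \cite{CPn}. The oscillator algebra gives $B^{AB}_C=\delta^A_CR^B-\delta^B_CR^A$, so that \eqref{Gdef} yields $G_I=(2-3)R=-R$ for all six values of $I$. Thus ${\sf C}_n$ has type $(6,0)$.

For $n=1$ the chain consists of two isometries $z$ and $x$ into $\cU_{00}$. We use the singular value decomposition of $z^\dag x$. Singular values equal to one give ${\sf C}_1$, and the kernel and cokernel give ${\sf S}_1$. Each remaining singular value $\cos\theta$ gives a $2\times4$ block
\be
{\sf A}_\theta:\qquad Z^a=u\,{\bf e}_a^T\,,\quad X^i=v\,{\bf e}_i^T\,,\qquad u^\dag v=\cos\theta\,,\quad0<\theta<\tfrac\pi2\,.
\ee
Here $u,v\in\mathbb C^2$ are unit vectors and ${\bf e}_A$ is the standard basis of $\mathbb C^4$.

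\subsection{$\cN=(3,1)$ supersymmetry}

The diagonal subgroup of $SU(2)\times SU(2)$ fixes one direction in the span of $e_1,\dots,e_4$. We rotate the supercharge of negative chirality to this direction. The $\Sigma_{IJ}$ with both indices in $E_+$ then span $\diag(\sigma_\alpha,\sigma_\alpha)$, and the mixed ones span $\diag(\sigma_\alpha,-\sigma_\alpha)$. Using (iii), the equations are
\be
S_\alpha=\tilde S_\alpha\,,\qquad[2S_\alpha,Z]=-\sigma_\alpha Z\,,\qquad[2\tilde S_\alpha,X]=-\sigma_\alpha X\,.
\ee
In other words, $\sqrt2Z$ and $\sqrt2X$ solve \eqref{grvv} with the same $su(2)$ generators. They have the form \eqref{general} on the same spaces, with maps $z_n$ and $x_n$.

For $n\ge2$ we diagonalise the unitary $z_n^\dag x_n$. The blocks are $(Z,X)=({\sf a},e^{i\phi}{\sf a})/\sqrt2$, which are $SU(4)$ rotations of ${\sf S}_n$.

For $n=1$ we have two isometries from $\cV_1=\mathbb C^d$ to $\cU_0$. Up to a change of basis in $\cU_0$, they are fixed by the $d\times d$ matrix $T=z_1^\dag x_1$. This can be any matrix with $T^\dag T\le1$, and we obtain
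\be
{\sf B}_T:\qquad Z=\frac{\sf a}{\sqrt2}\otimes\begin{pmatrix}1\\0\end{pmatrix},\qquad
X=\frac{\sf a}{\sqrt2}\otimes\begin{pmatrix}T\\ \sqrt{1-T^\dag T}\end{pmatrix},
\ee
with ${\sf a}:P_1\to P_0$ and empty rows removed. Any map intertwining two such solutions also intertwines their $S_\alpha$, so on $\cV$ it acts only on $\cV_1$. Hence two of them are gauge equivalent exactly when the matrices $T$ are unitarily conjugate. Likewise ${\sf B}_T$ is irreducible exactly when $T$ is not an orthogonal direct sum.

\subsection{$\cN=(2,2)$ supersymmetry}

Take $e_1,e_2\in E_+$ and $e_3,e_4\in E_-$, and abbreviate $S=S_3$ and $\tilde S=\tilde S_3$. Then $L_{12}=S+\tilde S$ and $L_{34}=S-\tilde S$. The mixed bilinears span $S_{1,2}$ and $\tilde S_{1,2}$. The equations become
\be\label{22}
L^1{}_2=L^3{}_4=0\,,\qquad[S,R]=\diag(0,0,-1,1)R\,,\qquad[\tilde S,R]=\diag(-1,1,0,0)R\,.
\ee
They imply $[S,\tilde S]=0$. Let $\cV(\lambda,\mu)$ and $\cU(\lambda,\mu)$ be the joint eigenspaces of $(S,\tilde S)$.

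The condition $L^1{}_2=0$ means $R^1R_2^\dag=R_2^\dag R^1=0$. So the non-negative operators $L^1{}_1$ and $L^2{}_2$ have zero product, and they are the positive and negative parts of $S$. The same holds for $L^3{}_3$, $L^4{}_4$ and $\tilde S$. Hence \eqref{22} says that the only non-zero pieces of $R$ are
\be\label{edges}
\begin{aligned}
R^1\ (\lambda>0),\ R^2\ (\lambda<0)&:\quad\cV(\lambda,\mu)\to\cU(\lambda,\mu-\sgn\lambda)\,,&&\sqrt{|\lambda|}\times\text{unitary},\\
R^3\ (\mu>0),\ R^4\ (\mu<0)&:\quad\cV(\lambda,\mu)\to\cU(\lambda-\sgn\mu,\mu)\,,&&\sqrt{|\mu|}\times\text{unitary}.
\end{aligned}
\ee
Conversely, any finite-dimensional system of spaces and maps of this form solves \eqref{22}.

Regard the eigenspaces as the vertices of a graph and the maps \eqref{edges} as its edges, with weights $\sqrt{|\lambda|}$ and $\sqrt{|\mu|}$. We set $\sgn0=+1$, which only adds edges of weight zero. Every vertex then lies on exactly two edges. The edges preserve the fractional parts $\alpha,\beta\in[0,1)$ of $\lambda$ and $\mu$, so we write
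\be
\lambda=\hat\lambda+\alpha-\tfrac12\,,\qquad\mu=\hat\mu+\beta-\tfrac12\,,\qquad\hat\lambda,\hat\mu\in\mathbb Z+\tfrac12\,.
\ee
The signs of $\hat\lambda$ and $\hat\mu$ are those of $\lambda$ and $\mu$. Define an integer $n\ge0$ at each vertex by
\be\label{level}
n+\tfrac12=|\hat\lambda|+|\hat\mu|\mp\tfrac12\sgn(\hat\lambda\hat\mu)\,,
\ee
with the upper sign on $\cV$ and the lower sign on $\cU$.

This integer is constant along edges. For example, take an edge of the first kind with $\hat\lambda>0$. In the three cases $\hat\mu>\frac12$, $\hat\mu=\frac12$ and $\hat\mu<0$, the term $|\hat\mu|$ changes by $-1$, $0$ and $+1$, and the last term changes by the opposite amount. The other edges follow by symmetry.

For given $n$ there are $n+1$ vertices of type $\cV$ in each of the first and third quadrants, and $n$ in each of the other two. Following an edge of the first kind and then one of the second kind gives the step
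\be
(\hat\lambda,\hat\mu)\mapsto\big(\hat\lambda+\sgn(\hat\mu-\sgn\hat\lambda),\ \hat\mu-\sgn\hat\lambda\big)\,,
\ee
which takes each of these vertices to the next one clockwise. Each level set of \eqref{level} is therefore a single cycle, with $4n+2$ vertices of each type.

If $\alpha,\beta\neq0$, all the weights are non-zero. We gauge away all the unitaries around the cycle except one, and diagonalise that one. The irreducible blocks are the \emph{necklaces}
\be
{\sf N}_n(\alpha,\beta,\phi)\,,\qquad N=M=4n+2\,,\qquad0<\alpha,\beta<1\,.
\ee
They have one basis vector for each solution of \eqref{level}. Their matrix elements are the weights in \eqref{edges}, with one of them multiplied by $e^{i\phi}$. They are irreducible because $S$ and $\tilde S$ distinguish the basis vectors and the cycle is connected.

If $\alpha$ or $\beta$ vanishes, the edges of weight zero cut the cycle into arcs. On an arc all the unitaries can be gauged away, so each arc gives one irreducible block. This division into paths and cycles is the pattern familiar from \cite{GP}.

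We can now summarise this section.

\begin{quote}
{\bf Result 1.} Up to gauge transformations, an overall R-symmetry rotation and mirror image, the poles with at least four supercharges are exactly the non-zero direct sums of blocks taken from one line of the following table, together with empty rows and columns.
\begin{center}
\begin{tabular}{c|l}
at least & irreducible blocks\\ \hline
$(4,0)$ & ${\sf S}_n$ in $Z$,\ \ ${\sf S}_n$ in $X$,\ \ ${\sf C}_n$,\ \ ${\sf A}_\theta$\\
$(3,1)$ & $({\sf a},e^{i\phi}{\sf a})/\sqrt2$ on $P_n$ with $n\ge2$,\ \ irreducible ${\sf B}_T$\\
$(2,2)$ & necklaces ${\sf N}_n(\alpha,\beta,\phi)$,\ \ arcs with $\alpha\beta=0$
\end{tabular}
\end{center}
\end{quote}

\section{Enhancement of Supersymmetry}

From now on the dependence on $s$ is arbitrary, and $Z$ and $X$ denote the two doublets in $Y$ itself.

\subsection{A trace identity}

For two doublets form the array $K[Z,X]^a{}_i=\{Z^a,X_i^\dag\}$, which is the off-diagonal block of $L^A{}_B$. On such arrays define the symmetric bilinear form
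\be
b(K,\tilde K)=\epsilon_{ab}\,\epsilon^{ij}\,\Tr\big(K^a{}_i\,\tilde K^b{}_j\big)\,.
\ee
This uses the ordinary trace, and not the supertrace of the action. For any $Z$ and $X$,
\be\label{null}
b(K[Z,X],K[Z,X])=\epsilon_{ab}\,\epsilon^{ij}\,\Tr\big(Z^aX_i^\dag Z^bX_j^\dag+Z^aX_j^\dag Z^bX_i^\dag\big)=0\,.
\ee
Put $K=K[Z,X]$, $K_1=K[Z',X]$, $K_2=K[Z,X']$ and $K_{12}=K[Z',X']$. Apply \eqref{null} to $Z+t_1Z'$ and $X+t_2X'$ with $t_1,t_2$ real. The terms of second order give
\be\label{polar}
b(K_1,K_1)=b(K_2,K_2)=0\,,\qquad b(K_1,K_2)=-b(K_{12},K)\,.
\ee

Now suppose that $e_1,\dots,e_4\in E_+$. With $S=S_3$ and $\tilde S=\tilde S_3$, equation \eqref{master} contains
\be
Z'=\sigma_3[S,Z]\,,\qquad X'=\sigma_3[\tilde S,X]\,,\qquad[\tilde S,Z]=0\,.
\ee
So $\tilde S$ commutes with $Z$, with $S$, and hence with $Z'$. Define an operator on arrays by $({\cal O}K)^a{}_i=-\kappa_i[\tilde S,K^a{}_i]$, with $\kappa_3=1$ and $\kappa_4=-1$. Then $K_2={\cal O}K$ and $K_{12}={\cal O}K_1$.

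The operator ${\cal O}$ is symmetric with respect to $b$. Moving the commutator across the trace costs one sign, and $\kappa_i=-\kappa_j$ for $i\ne j$ supplies another. Therefore $b(K_1,K_2)=+b(K_{12},K)$. Comparison with \eqref{polar} shows that both sides vanish, and so
\be
b(K_1\pm K_2,K_1\pm K_2)=0\,.
\ee

The arrays $K_1+K_2$ and $K_1-K_2$ are the off-diagonal blocks of $L'$ and $\Delta$. The operators $L'_{IJ}$ and $i\Delta_{IJ}=i\Delta(\Sigma_{IJ})$ are Hermitian. The real part of \eqref{bformula} thus gives
\be\label{key}
\sum_{I=1}^4\|L'_{I5}\|^2=\sum_{I=1}^4\|L'_{I6}\|^2\,,\qquad
\sum_{I=1}^4\|\Delta_{I5}\|^2=\sum_{I=1}^4\|\Delta_{I6}\|^2\,,
\ee
in the Hilbert-Schmidt norm. By R-symmetry, this holds in any orthonormal basis whose first four vectors lie in $E_+$.

\subsection{$\cN=(4,1)$ and $\cN=(5,1)$ supersymmetry}

Suppose in addition that $e_5\in E_-$. The $L_{I5}$ are then mixed, and so constant by (ii). By \eqref{key} the $L_{I6}$ are constant too. From \eqref{grad},
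\be
0=(\Str L_{16}^2)'=2\re\langle Y',G_1+G_6\rangle=\|Y'+G_6\|^2\,.
\ee
The last step uses $G_1=Y'$ and $\|G_6\|=\|G_1\|$. Hence $e_6\in E_-$, and a funnel with at least $(4,1)$ supersymmetry has type $(4,2)$.

In particular there is no funnel of type $(5,1)$. In \cite{FIKS} the $(5,1)$ condition was found to give the vacuum after reduction to D2-branes. For static backgrounds we see that no limit is needed.

\subsection{$\cN=(5,0)$ and $\cN=(6,0)$ supersymmetry}

Consider an irreducible funnel with $e_1,\dots,e_5\in E_+$. We first show that $\Delta$ vanishes.

The matrices $\Sigma_{12}$ and $\Sigma_{34}$ commute and their product is $\Sigma_{56}$. By \eqref{nahm}, both $[L_{12},L_{34}]$ and $[L_{34},L_{12}]$ equal $\Delta_{56}$, which is therefore zero. Permuting the five preserved directions gives $\Delta_{I6}=0$ for all $I\le5$. Then \eqref{key} gives $\Delta_{I5}=0$, and permuting again gives $\Delta_{IJ}=0$ for all $I,J$. Finally $\Delta(1)=[L_{12},L_{12}]=0$. We conclude that
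\be\label{delta0}
Y^{\prime A}Y_B^\dag=Y^AY_B^{\prime\dag}\,,\qquad Y_B^\dag Y^{\prime A}=Y_B^{\prime\dag}Y^A\qquad\text{for all }A,B\,.
\ee

Multiply the second equation on the left by $Y^B$ and sum. Since $Y^BY_B^\dag$ is invertible on $\cU$, we get $Y^{\prime A}=hY^A$ for some operator $h$ on $\cU$. Substituting back gives $Y_B^\dag(h-h^\dag)Y^A=0$, so $h$ is Hermitian. The first equation similarly gives $Y^{\prime A}=Y^A\hat h$ with $\hat h$ Hermitian on $\cV$. Thus $h\oplus\hat h$ commutes with $Y$ and $Y^\dag$, and by Schur's lemma
\be
Y'=t(s)\,Y\,,\qquad t(s)\in\mathbb R\,.
\ee

Pick $s_0$ with $t(s_0)\ne0$, and put $R=Y(s_0)/\sqrt{|t(s_0)|}$. If $t(s_0)<0$ then $G_I(R)=-R$ for $I\le5$, and the solution is $Y=R/\sqrt{2(s-s_*)}$ for some $s_*$. If $t(s_0)>0$ then $R^T$ obeys these equations instead, and $Y=R/\sqrt{2(s_*-s)}$.

It remains to see which blocks of section 4.1 admit a fifth supercharge of positive chirality. The block ${\sf S}_n$ does not, since it has type $(4,2)$, as we check in section 6.1. Suppose that ${\sf A}_\theta$ did. By \eqref{comm}, the $L_{IJ}$ with $I,J\le5$ would represent $so(5)$. Its subalgebra $so(4)$ acts trivially on $\cU=\cU_{00}$, and $so(5)$ is simple, so $L_{15}$ would vanish on $\cU$. Then \eqref{master} gives $(\Sigma_{15}R)^A=R^AL_{15}$. For $A=1$ the left side is a non-zero combination of the $X^i$, with image $\mathbb Cv$. The right side has its image in $\mathbb Cu$. This contradicts $\theta\ne0$, and only ${\sf C}_n$ is left.

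\begin{quote}
{\bf Result 2.} There are no funnels of type $(5,0)$, $(4,1)$ or $(5,1)$. The irreducible funnels of type $(6,0)$ are exactly
\be
Y^A=\frac{{\sf a}^A}{\sqrt{2(s-s_*)}}\qquad\text{and}\qquad Y^A=\frac{({\sf a}^A)^T}{\sqrt{2(s_*-s)}}\,,
\ee
up to gauge transformations, with ${\sf a}^A$ as in \eqref{Cn} and $n\ge1$. In particular, the $U(N)\times U(N)$ model has a $(6,0)$ funnel if and only if $N\ge4$.
\end{quote}

\section{The Remaining Funnels with Five or Six Supercharges}

\subsection{$\cN=(4,2)$ supersymmetry}

Let $E_-$ be spanned by $e_5$ and $e_6$. The mixed bilinears span the off-diagonal blocks of $L^A{}_B$. On an irreducible funnel, (i) gives numbers $c^a{}_i$ with
\be
Z^aX_i^\dag=c^a{}_i\,1_\cU\,,\qquad X_i^\dag Z^a=c^a{}_i\,1_\cV\,.
\ee
Suppose some $c^a{}_i$ is non-zero. Then $X_i^\dag$ is invertible, and $Z^1$ and $Z^2$ are both multiples of its inverse. Similarly $X^3$ and $X^4$ are multiples of one matrix. The brackets $[S,Z]$ and $[\tilde S,X]$ then vanish, so $Y'=0$, which is excluded.

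Hence all the $c^a{}_i$ vanish. The span of the images of the $Z^a$ and $Z_a^\dag$ is now preserved by $Z$ and $Z^\dag$ and annihilated by $X$ and $X^\dag$. By irreducibility either $X=0$ or $Z=0$, and the other doublet obeys \eqref{BH}.

Conversely, a solution of \eqref{BH} with $X=0$ has $[S_\alpha,Z]=\sigma_\alpha Z'$ and $[L_{56},Z]=-Z'$, and its mixed bilinears vanish. This is \eqref{master} for type $(4,2)$. The case $Z=0$ is the same. So the usual truncation to two scalars loses nothing: it is forced, block by block.

\subsection{$\cN=(3,3)$ supersymmetry}

Let $E_+$ be spanned by $e_1,e_3,e_5$ and $E_-$ by $e_2,e_4,e_6$. This splitting is preserved by the real subgroup $SO(4)\subset SU(4)$. The mixed $\Sigma_{IJ}$ span the real symmetric traceless matrices. Moreover $\sum_IG_I=0$, so $L_0$ also commutes with $Y$ by \eqref{sumG}. On an irreducible funnel, the odd Hermitian operators $\rho^A=Y^A+Y_A^\dag$ therefore obey
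\be\label{cliff}
\{\rho^A,\rho^B\}=L^A{}_B+L^B{}_A=2g^{AB}\,,
\ee
with $g$ a real non-negative numerical matrix.

At one value of $s$, diagonalise $g$ by an $SO(4)$ rotation. The non-zero $\rho^A$ and the grading operator $1_\cU-1_\cV$ generate a Clifford algebra, which acts irreducibly. If $g$ has rank at most two, then $N,M\le1$ and all brackets vanish. If it has rank three or four, the representation is four-dimensional and unique up to the sign of one $\rho^A$. Hence $N=M=2$ and, in a suitable gauge,
\be\label{quat}
Y^A=f_A\,{\sf q}^A\ \ \text{(no sum)}\,,\qquad{\sf q}^A=(-i\sigma_1,-i\sigma_2,-i\sigma_3,1)\,,\qquad f_A\in\mathbb R\,.
\ee

Any configuration of this form obeys \eqref{cliff}, so its six $\eta_IG_I$ coincide. Inserting it into \eqref{G56} shows that the flow preserves the form \eqref{quat}, with
\be\label{top}
f_A'=-4\prod_{B\ne A}f_B\,.
\ee
All the $f_A^2$ have the same derivative. Thus $f_A^2=y+c_A$ with constants $c_A$, and $y'^2=64\prod_A(y+c_A)$. These are the rank two funnel of \cite{BH} and its elliptic generalisation \cite{Nog}.

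It was shown in \cite{NPR} that the higher rank $SO(4)$ covariant three-spheres do not solve the two-scalar equation. The argument above excludes every irreducible $(3,3)$ funnel of higher rank, whatever its symmetry.

\subsection{$\cN=(3,2)$ supersymmetry}

Keep the same basis, but do not require $e_6\in E_-$. The mixed $\Sigma_{IJ}$ now span the real symmetric matrices that anticommute with $e^{12}-e^{34}$. Introduce
\be
\xi^1=\rho^1+i\rho^2\,,\qquad\xi^2=\rho^3-i\rho^4\,.
\ee
These are two arbitrary odd operators, and they carry the same information as $Y$. The Hermitian and anti-Hermitian parts of the $\{\xi^a,\xi^b\}$ span the six mixed bilinears. When those are multiples of the identity, all five $\eta_IG_I$ equal $-\Sigma_{24}[L_{24},Y]$. Since $\Sigma_{24}=i(e^{12}-e^{34})$, the equations on an irreducible block are
\be\label{32}
\{\xi^a,\xi^b\}=c^{ab}\,1\,,\qquad\xi^{a\prime}=-[L_{24},\xi^a]\,,\qquad c^{ab}\in\mathbb C\,.
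\ee
The second equation is a similarity transformation, so it preserves the first. Any pair of odd operators obeying the Clifford relations can thus be taken as initial data, with no condition involving their adjoints.

\begin{quote}
{\bf Result 3.} Up to gauge transformations and R-symmetry, the irreducible funnels of type $(4,2)$ are the non-constant irreducible solutions of \eqref{BH}. Those of type $(3,3)$ are the non-constant $2\times2$ solutions \eqref{quat}, \eqref{top}. Those with at least $(3,2)$ supersymmetry are the non-constant irreducible solutions of \eqref{32}.
\end{quote}

\subsection{The list of types}

The blocks ${\sf C}_1$ and ${\sf S}_1$, their mirror images, and the residue $R^A={\sf q}^A/2$ give half-BPS poles with $\dim E_+\in{\cal D}=\{0,2,3,4,6\}$. By R-symmetry they realise every orthogonal splitting $\mathbb R^6=E_+\oplus E_-$ with these dimensions.

Now let $1\le p+q\le5$. Consider all splittings along the coordinate axes with $\dim E_+\in{\cal D}$ in which $E_+$ contains the first $p$ axes and $E_-$ the last $q$. Take the direct sum of one pole for each. This has type exactly $(p,q)$ provided that each remaining axis lies in $E_+$ for one summand and in $E_-$ for another.

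That requires ${\cal D}$ to meet both of the intervals $[p+1,6-q]$ and $[p,5-q]$. The requirement fails only when $p+q=5$ and $p\in\{0,1,4,5\}$, and those are cases excluded by Result 2. Empty rows or columns can be added to make $N=M$.

\begin{quote}
{\bf Result 4.} For sufficiently large $N$, the $U(N)\times U(N)$ model has a funnel of type exactly $(p,q)$ for every $1\le p+q\le6$ other than
\[
(5,0),\ (0,5),\ (4,1),\ (1,4),\ (5,1),\ (1,5)\,.
\]
These six types do not occur for any $N$ and $M$.
\end{quote}

\section{Discussion}

We can now return to the questions of \cite{BT}. Their boundary potential extends to six supercharges by \eqref{Wpq}, and Result 4 says which amounts of supersymmetry a funnel can preserve.

Their $(1,1)$ equation is $Y'=G_5=-G_6$, together with the condition $L_{56}=0$. After an R-symmetry rotation it is solved by every pole in the last two lines of Result 1. The necklaces with $n\ge1$ are irreducible square blocks of size at least six, so they are not rotations of the two-sphere or three-sphere funnels.

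They also suggested a map between $(2,0)$ and $(1,1)$ solutions. For the two-sphere funnels R-symmetry provides one, but in general it does not. The pole ${\sf C}_n$ solves the $(2,0)$ equation and has $E_-=0$, so no rotation of it solves the $(1,1)$ equation.

The $\mathbb{CP}^3$ funnels preserve all of $SU(4)$, up to gauge transformations. It is tempting to identify them with D8-branes on $AdS_3\times\mathbb{CP}^3$, which occur in the chiral six-supercharge backgrounds of \cite{LMPR}. We have not tested this identification.

Our analysis has two main limitations. First, it concerns classical scalar backgrounds. To turn a pole into a boundary condition of the quantum theory, one must also specify the fermion and gauge field fluctuations and cancel the anomalies. We have not done this, nor have we constructed the fermionic completion of \eqref{Wpq}. Second, we have not integrated the flows \eqref{BH} and \eqref{32} in general, and we have not classified poles with three or fewer supercharges.

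\section{Appendix 1: $SO(6)$ Conventions}

Let $e^{AB}$ be the antisymmetric $4\times4$ matrix with $+1$ in position $(A,B)$, $-1$ in position $(B,A)$ and zeros elsewhere. We use
\be
\begin{aligned}
\Gamma^1&=e^{13}+e^{42}\,,&\Gamma^3&=e^{14}+e^{23}\,,&\Gamma^5&=e^{12}+e^{34}\,,\\
\Gamma^2&=i(e^{13}-e^{42})\,,&\Gamma^4&=i(e^{14}-e^{23})\,,&\Gamma^6&=i(e^{12}-e^{34})\,.
\end{aligned}
\ee
They obey $\Gamma^{I\dag}\Gamma^J+\Gamma^{J\dag}\Gamma^I=2\delta^{IJ}$, and $SU(4)$ acts on their real span as $SO(6)$. The first line is a basis of the real self-dual matrices. The second is $i$ times a basis of the real anti-self-dual ones.

The fifteen $\Sigma_{IJ}$ with $I<J$ square to one and form an orthogonal basis of the traceless Hermitian matrices. Two of them anticommute if they share exactly one index, and commute otherwise. For distinct indices $\Sigma_{IJ}\Sigma_{JK}=-i\Sigma_{IK}$. The diagonal ones are
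\be
\begin{gathered}
\Sigma_{12}=\diag(1,-1,1,-1)\,,\qquad\Sigma_{34}=\diag(1,-1,-1,1)\,,\\
\Sigma_{56}=\diag(1,1,-1,-1)\,.
\end{gathered}
\ee

Let $Q^A{}_B$ be any array of operators, and put $Q_{IJ}=Q(\Sigma_{IJ})$ and $K^a{}_i=Q^a{}_i$. Since $\Gamma^5-i\Gamma^6=2e^{12}$, the combinations $Q_{I5}-iQ_{I6}$ for $I=1,\dots,4$ are $-2i$ times
\be
K^2{}_3+K^1{}_4\,,\quad-i(K^2{}_3-K^1{}_4)\,,\quad K^2{}_4-K^1{}_3\,,\quad-i(K^2{}_4+K^1{}_3)\,.
\ee
With $\epsilon_{12}=\epsilon^{34}=1$, it follows that
\be\label{bformula}
\sum_{I=1}^4\Tr(Q_{I5}-iQ_{I6})^2=16\Tr\big(K^1{}_3K^2{}_4-K^1{}_4K^2{}_3\big)=8\,b(K,K)\,.
\ee

\section{Appendix 2: D-terms and F-terms}

Here we prove \eqref{pair}. For $\Gamma_n=e^{i\theta}e^{12}+e^{-i\theta}e^{34}$, the $A=2$ component of \eqref{Gdef} gives
\be
G_n^1=2B^{21}_2-B^{C1}_C-2e^{-2i\theta}B^{34}_2=[L_{56},Y^1]-2e^{-2i\theta}B^{34}_2\,.
\ee
The other three components are found in the same way. Taking $\theta=0$ and $\theta=\pi/2$,
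\be\label{G56}
G_{5,6}=\Sigma_{56}[L_{56},Y]\pm2F\,,\qquad F=\big(-B^{34}_2,\ B^{34}_1,\ -B^{12}_4,\ B^{12}_3\big)\,.
\ee
The sum is the first identity in \eqref{pair} for $(I,J)=(5,6)$. The general case follows because $SO(6)$ acts transitively on orthonormal pairs.

The function $w=\Tr(Y_1^\dag B^{34}_2)$ obeys $\delta(w+\bar w)=-2\re\langle\delta Y,F\rangle$. It depends only on $Y_1^\dag$, $Y_2^\dag$, $Y^3$ and $Y^4$. Under $\delta Y=\Sigma_{56}[L_{56},Y]$ each of these changes by $-[L_{56},\,\cdot\,]$, so $\delta w=0$. The two terms in \eqref{G56} are therefore orthogonal, and
\be
\|G_5\|^2=\|G_6\|^2=\|[L_{56},Y]\|^2+4\|F\|^2\,.
\ee
This is the sum of the D-term and F-term potentials of the model, given in equation (1) of \cite{HL}, in units with $2\pi/k=1$. Any two unit vectors in $\mathbb R^6$ are orthogonal to a common third one, so $\|G_n\|^2$ is independent of $n$.

Finally, add the first identity in \eqref{pair} for the pairs $(1,2)$, $(3,4)$ and $(5,6)$. With no sum on $A$, and using $B^{AA}_A=0$, we find
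\be\label{sumG}
\sum_{I=1}^6G_I^A=2\,[4L^A{}_A-L_0,Y^A]=-2\,[L_0,Y^A]\,.
\ee

\begin{thebibliography}{99}
\bibitem{BL} J.~Bagger and N.~Lambert, ``Gauge symmetry and supersymmetry of multiple M2-branes,'' arXiv:0711.0955.
\bibitem{Gus} A.~Gustavsson, ``Algebraic structures on parallel M2-branes,'' arXiv:0709.1260.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, ``$\cN=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals,'' arXiv:0806.1218.
\bibitem{ABJ} O.~Aharony, O.~Bergman and D.~L.~Jafferis, ``Fractional M2-branes,'' arXiv:0807.4924.
\bibitem{Str} A.~Strominger, ``Open p-branes,'' hep-th/9512059.
\bibitem{Tow} P.~K.~Townsend, ``D-branes from M-branes,'' hep-th/9512062.
\bibitem{BH} A.~Basu and J.~A.~Harvey, ``The M2-M5 brane system and a generalized Nahm's equation,'' hep-th/0412310.
\bibitem{GW} D.~Gaiotto and E.~Witten, ``Supersymmetric boundary conditions in $\cN=4$ super Yang-Mills theory,'' arXiv:0804.2902.
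\bibitem{BT} D.~S.~Berman and D.~C.~Thompson, ``Membranes with a boundary,'' arXiv:0904.0241.
\bibitem{HL} K.~Hanaki and H.~Lin, ``M2-M5 systems in $\cN=6$ Chern-Simons theory,'' arXiv:0807.2074.
\bibitem{BPST} D.~S.~Berman, M.~J.~Perry, E.~Sezgin and D.~C.~Thompson, ``Boundary conditions for interacting membranes,'' arXiv:0912.3504.
\bibitem{CS} C.-S.~Chu and D.~J.~Smith, ``Multiple self-dual strings on M5-branes,'' arXiv:0909.2333.
\bibitem{OS} T.~Okazaki and D.~J.~Smith, ``Topological M-strings and supergroup WZW models,'' arXiv:1512.06646.
\bibitem{Faizal} M.~Faizal, Y.~Luo, D.~J.~Smith, M.-C.~Tan and Q.~Zhao, ``Gauge and supersymmetry invariance of $\cN=2$ boundary Chern-Simons theory,'' arXiv:1601.05429.
\bibitem{FIKS} T.~Fujimori, K.~Iwasaki, Y.~Kobayashi and S.~Sasaki, ``Classification of BPS objects in $\cN=6$ Chern-Simons matter theory,'' arXiv:1007.1588.
\bibitem{Ter} S.~Terashima, ``On M5-branes in $\cN=6$ membrane action,'' arXiv:0807.0197.
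\bibitem{GRVV} J.~Gomis, D.~Rodriguez-Gomez, M.~Van Raamsdonk and H.~Verlinde, ``A massive study of M2-brane proposals,'' arXiv:0807.1074.
\bibitem{NPR} H.~Nastase, C.~Papageorgakis and S.~Ramgoolam, ``The fuzzy $S^2$ structure of M2-M5 systems in ABJM membrane theories,'' arXiv:0903.3966.
\bibitem{KVZ} C.~Kristjansen, D.-L.~Vu and K.~Zarembo, ``Integrable domain walls in ABJM theory,'' arXiv:2112.10438.
\bibitem{NT} T.~Nosaka and S.~Terashima, ``M5-branes in ABJM theory and Nahm equation,'' arXiv:1208.1108.
\bibitem{ST} K.~Sakai and S.~Terashima, ``Integrability of BPS equations in ABJM theory,'' arXiv:1308.3583.
\bibitem{GWJ} D.~Gaiotto and E.~Witten, ``Janus configurations, Chern-Simons couplings, and the theta-angle in $\cN=4$ super Yang-Mills theory,'' arXiv:0804.2907.
\bibitem{BL6} J.~Bagger and N.~Lambert, ``Three-algebras and $\cN=6$ Chern-Simons gauge theories,'' arXiv:0807.0163.
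\bibitem{CPn} A.~P.~Balachandran, B.~P.~Dolan, J.~Lee, X.~Martin and D.~O'Connor, ``Fuzzy complex projective spaces and their star-products,'' hep-th/0107099.
\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, ``Indecomposable representations of the Lorentz group,'' Russian Math.\ Surveys {\bf 23} (1968) 1.
\bibitem{Nog} D.~Nogradi, ``M2-branes stretching between M5-branes,'' hep-th/0511091.
\bibitem{LMPR} Y.~Lozano, N.~T.~Macpherson, N.~Petri and A.~Ram\'irez, ``Holographic $\frac12$-BPS surface defects in ABJM,'' arXiv:2404.17469.
\end{thebibliography}

\end{document}
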